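# Unipotent representations and a variety of lattices

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a split simple algebraic group over a finite field $F_q$. The irreducible unipotent representations of $G(F_q)$ fall into families $\mathcal U_c$ [L84]. In [L19], [L20], [L21] Lusztig discovered a *second basis* $\beta_c$ of the free abelian group $\mathbf Z[\mathcal U_c]$. It consists of true representations, it is unitriangular with respect to $\mathcal U_c$, and it makes the nonabelian Fourier transform triangular [L20a]. The parametrization of $\mathcal U_c$ in [L21] is extracted from $\beta_c$, as are the *third basis* and the *higher left cell representations* of [L21, §7].

The basis $\beta_c$ is defined one family at a time, by a recursion or by tables. This leaves two questions. Is there a space whose geometry produces $\beta_c$? Do the bases of the various families fit together under induction? We answer both for symplectic and odd orthogonal groups.

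**0.2.** Let $G_n$ ($n\ge0$) be one of the two series $Sp_{2n}$, $SO_{2n+1}$. A family $\mathcal U_c$ of $G_n$ has $2^{N-1}$ members, where $N=2d+1$ is the number of entries which occur only once in its symbols.

Let $K=\mathbf C((u))$. Let $X$ be the variety of all chains $\dots\supset L_0\supset L_1\supset\dots$ of lattices in $K$ (see 2.1) such that
$$\deg L_i=i,\qquad u^2L_i\subset L_i,\qquad u^NL_i=L_{i+N}\qquad(i\in\mathbf Z).$$
This is the affine Springer fibre of $SL_N$ attached to the curve $y^N=z^2$. The group $\mathbf C^*$ acts on it by rescaling $u$. Our first result consists of (a)–(c).

(a) *There is an explicit bijection $\rho\mapsto p_\rho$ from $\mathcal U_c$ onto the set of fixed points of $X$. The points attracted by $p_\rho$ form an affine space. Its closure $X_\rho$ is an iterated $\mathbf P^1$-bundle.*

(b) *The element of the second basis attached to $\rho$ in [L21] is the sum of all $\rho'\in\mathcal U_c$ such that $p_{\rho'}\in X_\rho$.*

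(c) *Two members of $\mathcal U_c$ lie in the same Harish-Chandra series exactly when their fixed points have the same $L_0$. The fibre of $(L_i)\mapsto L_0$ through $p_\rho$ is the Springer fibre of a nilpotent matrix with at most two Jordan blocks. If $X_\rho$ is replaced in (b) by its intersection with this fibre, one obtains the third basis. The irreducible components of these fibres give, in the same way, the left cell representations and the higher left cell representations.*

Thus all these objects can be defined without recursion. The proofs are in §2 and §3.

**0.3.** Let $\beta(G_n)$ be the union of the $\beta_c$ over all families of $G_n$. For a split Levi subgroup $H=GL_{r_1}\times\dots\times GL_{r_l}\times G_{n-r}$, let $\beta(H)$ consist of the external products of irreducible unipotent representations of the factors $GL_{r_j}$ with an element of $\beta(G_{n-r})$. Our second result is proved in §4.

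(a) *Harish-Chandra induction takes each element of $\beta(H)$ to a sum of elements of $\beta(G_n)$. Harish-Chandra restriction takes each element of $\beta(G_n)$ to a sum of elements of $\beta(H)$.*

This concerns the whole induced representation, in every family and every Harish-Chandra series, and not only its truncation.

**0.4.** For the groups $SO_{2n}$, with the basis of [L21], the analogue of 0.3(a) is false (5.2). If the two groups $O^+_{2n}$, $O^-_{2n}$ are taken together, the variety $X$ provides a basis for which it is true (5.1).

These results fall short of a description valid in all types. Nothing is proved here for exceptional groups. Moreover, the bijection in 0.2(a) passes through symbols; we do not know how to construct $X$ directly from $G(F_q)$.

**0.5.** Several ingredients are known.

The paving of $X$ by affine spaces goes back to Lusztig and Smelt [LS]; see also [GMV]. Iterated $\mathbf P^1$-bundles indexed by arc diagrams occur for two-row Springer fibres in the work of Fung [F] and of Stroppel and Webster [SW]. The closest relatives of our $X_\rho$ are the Goren–Oort cycles of Tian and Xiao [TX], which are indexed by periodic arc diagrams.

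A circular form of the combinatorics of $\beta_c$ appears in [L20a] and [L21, 3.11]. For left cell representations, the analogue of 0.3(a) is due to Barbasch and Vogan [BV]; see also [LM]. The proof of 0.3(a) uses the Temperley–Lieb immanants of Rhoades and Skandera [RS1], [RS2], whose Schur positivity rests on a theorem of Haiman [H]. The idea of applying them to products of two skew Schur functions is taken from [RS2] and [LPP].

To our knowledge, 0.2(b), 0.2(c) and 0.3(a) are new. For Lusztig's later work on these bases, see [L24], [L25], [L26].

**0.6.** *Notation.* We write $\mathbf F=\mathbf Z/2$, and $[a,b]$ for an interval of integers. For a finite set $V$, the standard basis of $\mathbf Z[V]$ is written $\langle x\rangle$, $x\in V$. Transposes are taken with respect to such bases. Throughout, $N=2d+1$ is odd.

## Contents

1. The set $\mathcal P_N$.
2. The variety $X$.
3. From $X$ to $\mathcal U_c$.
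4. The maps $R_\lambda$.
5. Even orthogonal groups.

## 1. The set $\mathcal P_N$

**1.1.** Let $V(N)=\{x\in\mathbf F^N;\ \sum_ix_i=0\}$. We also regard $x\in V(N)$ as an $N$-periodic function on $\mathbf Z$. For $i\not\equiv j \bmod N$, let $\{i,j\}\in V(N)$ be the vector equal to $1$ exactly on the classes of $i$ and $j$. Put $e_i=\{i,i+1\}$. Then $V(N)$ is the space $V_{N-1}$ of [L21, 1.1], and the vector written $e_{[a,b]}$ there is $\{a,b+1\}$.

For $N\ge3$ and $i\in[1,N-1]$, let $T_i:V(N-2)\to V(N)$ insert two zeros, in the positions $i,i+1$.

In this notation the collection $\mathcal F(N)$ of subspaces of $V(N)$ defined in [L21, 1.3] is as follows. A subspace belongs to $\mathcal F(N)$ if

(i) it is spanned by the vectors $\{j,N+1-j\}$, $j\in[1,k]$, for some $k\in[0,d]$; or

(ii) it equals $T_i(E')\oplus\mathbf Fe_i$ for some $i\in[1,N-1]$ and $E'\in\mathcal F(N-2)$.

**1.2.** A *pattern* is a set $B$ of pairs of integers $(i,j)$, $i<j$, called *arcs*, such that:

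(i) $(i,j)\in B$ if and only if $(i+N,j+N)\in B$;

(ii) no integer is an end of two arcs;

(iii) if $(i,j)\in B$ and $i<l<j$, then $l$ is an end of an arc $(i',j')\in B$ with $i<i'<j'<j$.

Let $\mathcal P_N$ be the set of patterns, and let $|B|$ be the number of arcs of $B$ up to translation by $N$. An integer which is not an end of an arc is called *free*.

For an arc $(i,j)$, the length $j-i$ is odd by (iii). It is less than $N$, since otherwise $i+N$ would violate (ii) or (iii). So the ends of arcs fill an even number of classes modulo $N$, and free integers exist. By (iii), no free integer lies under an arc.

Let $E_B\subset V(N)$ be the span of the vectors $\{i,j\}$ with $(i,j)\in B$. It has dimension $|B|$. It consists of the $x$ which vanish at the free integers and satisfy $x_i=x_j$ for each arc $(i,j)$.

**1.3.** We claim:

(a) *$B\mapsto E_B$ is a bijection $\mathcal P_N\to\mathcal F(N)$.*

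The vectors of the form $\{i,j\}$ in $E_B$ are those given by the arcs. Such a vector determines its arc up to translation, because the length is odd and less than $N$. Hence the map is injective.

We find the image by induction on $N$. Suppose that $(i,i+1)\in B$ with $i\in[1,N-1]$. Erase $i,i+1$ and their translates, and renumber so that $[1,N]-\{i,i+1\}$ becomes $[1,N-2]$. This gives a pattern $B'\in\mathcal P_{N-2}$. For a given $i$, every $B'$ arises once in this way, and

(b) $E_B=T_i(E_{B'})\oplus\mathbf Fe_i$.

Suppose next that $B$ has no such arc. Then any arc of length $1$ is a translate of $(0,1)$. Each arc is, or lies over, an arc of length $1$, and only one, being shorter than $N$. So $B$ consists of the translates of the nested arcs $(1-j,j)$, $j\in[1,k]$, for some $k\in[0,d]$. These patterns give the subspaces in 1.1(i). Hence (a).

**1.4.** A *path* is an $N$-periodic sequence $(h_i)_{i\in\mathbf Z}$ in $\mathbf N$ such that for each $i$ either $h_i=h_{i-1}\pm1$ or $h_i=h_{i-1}=0$.

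For $B\in\mathcal P_N$, let $h_i(B)$ be the number of arcs $(a,b)$ with $a\le i<b$. This is a path. Its $i$-th step is a rise, a fall or level according as $i$ is a left end, a right end or free.

(a) *$B\mapsto h(B)$ is a bijection from $\mathcal P_N$ to the set of paths.*

Indeed, a path has a level step because $N$ is odd. The inverse map joins each rise to the first later fall which returns to the level from which that rise started.

We write $B'\le B$ if $h_i(B')\le h_i(B)$ for all $i$.

**1.5.** For $B\in\mathcal P_N$ put
$$g_B=\sum_{x\in E_B}\langle x\rangle\in\mathbf Z[V(N)].$$
For $i\in[1,N-1]$ define $C_i:\mathbf Z[V(N-2)]\to\mathbf Z[V(N)]$ by
$$C_i\langle x\rangle=\langle T_ix\rangle+\langle T_ix+e_i\rangle.$$
Its transpose $C_i^*$ kills $\langle x\rangle$ if $x_i\ne x_{i+1}$, and erases the coordinates $i,i+1$ otherwise.

(a) *For $B'\in\mathcal P_{N-2}$, the element $C_ig_{B'}$ is of the form $g_B$. For $B\in\mathcal P_N$, the element $C_i^*g_B$ is of the form $g_{B'}$ or $2g_{B'}$.*

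The first assertion is 1.3(b). Since $C_i^*C_i=2$, it implies the second when $(i,i+1)\in B$.

Assume that $(i,i+1)\notin B$, so that $e_i\notin E_B$. Erasing the coordinates $i,i+1$ is then injective on $\{x\in E_B;\ x_i=x_{i+1}\}$, and $C_i^*g_B$ is the sum of the elements of the image. Erase $i,i+1$ and the arcs ending there, and proceed as follows, doing the same for all translates.

If $i$ and $i+1$ are both free, do nothing more.

If exactly one of them is free, declare the other end of the erased arc to be free. That arc was adjacent to a free integer, so it lay under no other arc. Thus 1.2(iii) still holds.

If neither is free, join their two partners by a new arc. The four integers involved lie between two consecutive free integers, so they are distinct modulo $N$. The two erased arcs were side by side, or nested with adjacent ends. In both cases the remaining integers between the partners are matched among themselves, so 1.2(iii) still holds.

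After renumbering we obtain a pattern $B'\in\mathcal P_{N-2}$. By the description of $E_B$ through equations in 1.2, the image above is $E_{B'}$. Hence (a).

## 2. The variety $X$

**2.1.** Put $t=u^2$ and $\Lambda_i=u^i\mathbf C[[u]]$. A *lattice* is a $\mathbf C$-subspace $L\subset K$ such that $tL\subset L$ and $\Lambda_r\subset L\subset\Lambda_{-r}$ for large $r$. Its degree is $\deg L=r-\dim L/\Lambda_r$ for such $r$. Thus $\deg\Lambda_i=i$ and $\deg uL=\deg L+1$.

Let $v(L)\subset\mathbf Z$ be the set of orders of the nonzero elements of $L$. It is bounded below, it is stable under adding $2$, and it contains all large integers. Hence
$$v(L)=(\mu+2\mathbf N)\cup(\mu+2h+1+2\mathbf N)$$
for unique $\mu=\mu(L)\in\mathbf Z$ and $h=h(L)\in\mathbf N$. We call $h(L)$ the *height* of $L$. Counting orders gives

(a) $\deg L=\mu(L)+h(L)$.

We have $h(uL)=h(L)$, and the lattices of height $0$ are the $\Lambda_i$.

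Let $\zeta\in\mathbf C^*$ act on $K$ by $f(u)\mapsto f(\zeta u)$. The fixed lattices are those generated by powers of $u$; we call them *monomial*. By (a), there is exactly one monomial lattice of given degree and height. As $\zeta\to0$, any lattice tends to the monomial lattice with the same degree and height.

**2.2.** Let $L$ be a lattice. A sublattice of codimension $1$ contains $tL$, and $\dim L/tL=2$. So these sublattices form a projective line. One of them is
$$L^-=L\cap\Lambda_{\mu(L)+1}.$$

(a) *The height of $L^-$ is $\max(h(L)-1,0)$. Any other sublattice $L'$ of codimension $1$ has height $h(L)+1$ and satisfies $(L')^-=tL$.*

Write $\mu=\mu(L)$ and $h=h(L)$. The least order in $L^-$ is $\min(\mu+2,\mu+2h+1)$, and the least order in $L'$ is $\mu$. The heights now follow from 2.1(a). Finally, $tL$ has codimension $1$ in $L'$ and contains no element of order $\mu$, so it equals $(L')^-$.

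If $L$ is monomial, exactly two of its sublattices of codimension $1$ are monomial, and $L^-$ is one of them.

**2.3.** Let $(L_i)\in X$. By 2.2(a), the sequence $(h(L_i))$ is a path. Therefore
$$X=\bigsqcup_{B\in\mathcal P_N}X_B^\circ,\qquad X_B^\circ=\{(L_i)\in X;\ h(L_i)=h_i(B)\text{ for all }i\}.$$
The heights are at most $d$, so $\Lambda_{i+d}\subset L_i\subset\Lambda_{i-d}$. Hence $X$ is a closed subset of a product of $N$ Grassmannians; we give it the reduced structure.

Let $X_B$ be the closed subvariety of $X$ defined by the conditions

(i) $L_j=t^{(j-i+1)/2}L_{i-1}$ for every arc $(i,j)\in B$;

(ii) $L_{i-1}=\Lambda_{i-1}$ and $L_i=\Lambda_i$ for every free $i$.

We shall use the following remark repeatedly. If $[a+1,b]$ is matched within itself by arcs for which (i) holds, then $L_b=t^{(b-a)/2}L_a$.

**2.4.** We claim:

(a) *$X_B$ is an iterated $\mathbf P^1$-bundle of dimension $|B|$.*

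(b) *$X_B^\circ$ is an affine space, open and dense in $X_B$.*

(c) *$X_B$ is contained in the union of the $X_{B'}^\circ$ with $B'\le B$.*

Choose a free integer $f$. A point of $X_B$ is determined by $L_f=\Lambda_f,L_{f+1},\dots,L_{f+N}$. We construct these lattices one after the other.

At a left end $i$, take for $L_i$ any sublattice of codimension $1$ in $L_{i-1}$.

At the right end $j$ of an arc $(i,j)$, the lattice $L_j$ is prescribed by 2.3(i). It has codimension $1$ in $L_{j-1}=t^{(j-i-1)/2}L_i$, because $tL_{i-1}\subset L_i$.

At a free integer $i$, let $i'$ be the preceding free integer. Then $L_{i-1}=t^{(i-1-i')/2}\Lambda_{i'}=\Lambda_{i-1}$, and we must take $L_i=\Lambda_i$.

The construction ends with $L_{f+N}=\Lambda_{f+N}=u^NL_f$, so the chain extends uniquely to a point of $X_B$. Each of the $|B|$ left ends contributes the projectivization of the rank two bundle $L_{i-1}/tL_{i-1}$, and the other steps involve no choice. This gives (a).

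Along the construction, the height grows by at most $1$ at a left end. At the right end of $(i,j)$ it returns to $h(L_{i-1})$, and at a free integer it is $0$. This gives (c). It also shows that a point of $X_B$ lies in $X_B^\circ$ exactly when $L_i\ne L_{i-1}^-$ at every left end $i$.

Next we check that $X_B^\circ\subset X_B$. Let $(L_i)\in X_B^\circ$. Condition 2.3(ii) holds because the lattices in it have height $0$. We prove 2.3(i) by induction on $j-i$. The inner arcs give $L_{j-1}=t^{(j-i-1)/2}L_i$. The height rises at $i$ and falls at $j$, so by 2.2(a)
$$L_j=L_{j-1}^-=t^{(j-i-1)/2}L_i^-=t^{(j-i+1)/2}L_{i-1}.$$

Finally, consider the stage of the construction just before a left end $i$. Suppose that the locus where all heights so far agree with $h(B)$ is an open dense affine space. On this locus $\mu(L_{i-1})$ is constant, so $L_{i-1}\mapsto L_{i-1}^-$ is a regular section of the next $\mathbf P^1$-bundle. The complement of this section is open and dense in the next stage. It is a torsor under a line bundle on an affine space, hence is an affine space. Now (b) follows by induction.

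**2.5.** Let $p=(L_i)$ be a fixed point of $X$. For $i\in\mathbf Z$, let $a_i$ be the unique element of $v(L_{i-1})-v(L_i)$, and put
$$x_i(p)=a_i-i+1\bmod 2.$$
Since $a_{i+N}=a_i+N$, the sequence $x(p)$ is $N$-periodic.

For a monomial lattice $L$, let $\delta(L)$ be the least odd element of $v(L)$ minus the least even one. Thus $|\delta(L)|=2h(L)+1$.

(a) *$p\mapsto x(p)$ is a bijection from the fixed points of $X$ onto $V(N)$, and*
$$\delta(L_0)=\sum_{i=1}^N(-1)^{x_i(p)+i-1}.$$

The two least elements in the definition of $\delta(L)$ have sum $2\deg L+1$. So $\delta$ identifies the monomial lattices of degree $i$ with the integers congruent to $2i+1$ modulo $4$. Passing to one of the two monomial sublattices of codimension $1$ changes $\delta$ by $-2$ or by $+2$, according as the order removed is even or odd. Also $\delta(u^NL)=-\delta(L)$, since $N$ is odd.

Put $\sigma_i=(-1)^{a_i}$. A fixed point is then the same thing as an integer $\delta_0\equiv1\bmod4$ together with signs $\sigma_1,\dots,\sigma_N$ satisfying
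$$\delta_0-2\sum_i\sigma_i=-\delta_0.$$
Thus $\delta_0=\sum_i\sigma_i$, and the only condition on the signs is $\sum_i\sigma_i\equiv1\bmod4$.

Write $\sigma_i=(-1)^{x_i+i-1}$. The sum is $1$ when $x=0$, and it changes by $\pm2$ whenever one coordinate of $x$ is changed. So the condition says that $x\in V(N)$. Hence (a).

We write $p_x$ for the fixed point corresponding to $x\in V(N)$.

**2.6.** The next statement links §1 with the geometry.

(a) *We have $p_x\in X_B$ if and only if $x\in E_B$.*

Let $p_x=(L_i)\in X_B$. At a free integer $i$ we have $a_i=i-1$, so $x_i=0$. For an arc $(i,j)$ we have $\delta(L_{j-1})=\delta(L_i)$ and $\delta(L_j)=\delta(L_{i-1})$, because multiplication by $t$ preserves $\delta$. Hence $a_i$ and $a_j$ have opposite parities. Since $j-i$ is odd, we get $x_i=x_j$. Thus $x\in E_B$.

On the other hand, the construction in 2.4 offers two monomial choices at each left end. So $X_B$ has $2^{|B|}$ fixed points, which is the cardinality of $E_B$. Hence (a).

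**2.7.** By 2.1 and 2.4(b), each $X_B^\circ$ contains a unique fixed point $p_{\epsilon(B)}$ and is its attracting set. So $\epsilon:\mathcal P_N\to V(N)$ is a bijection. From 2.4(c) and 2.6(a) we obtain:

(a) *$g_B$ equals $\langle\epsilon(B)\rangle$ plus a sum of terms $\langle\epsilon(B')\rangle$ with $B'<B$. In particular, the $g_B$ form a $\mathbf Z$-basis of $\mathbf Z[V(N)]$, and $\epsilon$ is the only bijection such that $\epsilon(B)\in E_B$ for all $B$.*

One can read off $\epsilon(B)$ directly. If $(i,j)$ is an arc and $k=h_i(B)$, then 2.1 gives $a_i=i-1+k$ and $a_j=j-1-k$ at $p_{\epsilon(B)}$. So $\epsilon(B)$ is the sum of the vectors $\{i,j\}$ over the arcs, taken up to translation, for which $h_i(B)$ is odd.

The automorphism $(L_i)\mapsto(u^{-1}L_{i+1})$ of $X$ shifts the coordinates of $x(p)$ cyclically and permutes the $X_B$. This accounts for the cyclic symmetry found in [L20a].

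**2.8. Table for $N=5$.** We list one pattern from each orbit of the cyclic symmetry. As in [L21, §4], $13$ stands for $e_1+e_3$, and so on.

| arcs | $h_0,\dots,h_4$ | $X_B$ | fixed points | $\epsilon(B)$ | orbit size |
|---|---|---|---|---|---|
| none | $0,0,0,0,0$ | point | $0$ | $0$ | $1$ |
| $(1,2)$ | $0,1,0,0,0$ | $\mathbf P^1$ | $0,1$ | $1$ | $5$ |
| $(1,2),(3,4)$ | $0,1,0,1,0$ | $\mathbf P^1\times\mathbf P^1$ | $0,1,3,13$ | $13$ | $5$ |
| $(1,4),(2,3)$ | $0,1,2,1,0$ | ruled surface | $0,2,13,123$ | $123$ | $5$ |

## 3. From $X$ to $\mathcal U_c$

**3.1.** We recall the classification by symbols ([L84, Ch. 4], [GM, Ch. 4]). Fix $m\ge n$ and put $M=2m+1$. A *symbol* is an ordered pair $(S,T)$ of finite subsets of $\mathbf N$ such that $|S|+|T|=M$ and the *defect* $|S|-|T|$ is congruent to $1$ modulo $4$. Its rank is the sum of all its entries minus $m^2$.

The symbols of rank $n$ index the set $\mathcal U(G_n)$ of irreducible unipotent representations of $G_n(F_q)$. Two representations are in the same family exactly when their symbols have the same multiset of entries. They are in the same Harish-Chandra series exactly when their symbols have the same defect. Defect $\pm(2k+1)$ corresponds to the cuspidal unipotent representation of $G_{k^2+k}$.

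Let $z_1<\dots<z_N$ be the entries which occur once in the symbols of $\mathcal U_c$. For $x\in V(N)$, let $\rho_x\in\mathcal U_c$ be defined by

(a) $z_i\in S$ if and only if $x_i+i$ is odd.

Then $x\mapsto\rho_x$ is Lusztig's bijection $V(N)\to\mathcal U_c$, and $\rho_0$ corresponds to the special representation. By [L21, 3.7], under this bijection $\beta_c$ consists of the characteristic functions of the subspaces in $\mathcal F(N)$. The basis $\beta_c$ is matched with $\mathcal U_c$ by the unique bijection which assigns to each basis element one of its constituents.

**3.2.** For $\rho=\rho_x$ put $p_\rho=p_x$. Thus $z_i$ lies in the first or the second row of the symbol according as the order lost in passing from $L_{i-1}$ to $L_i$ is even or odd.

If $x=\epsilon(B)$, then $X_\rho=X_B$ by 2.4(b). So 0.2(a) follows from 2.4 and 2.5(a).

By 1.3(a) we have $\beta_c=\{g_B;\ B\in\mathcal P_N\}$. By 2.7(a), the element attached to $\rho_{\epsilon(B)}$ is $g_B$. Now 2.6(a) gives 0.2(b).

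**3.3.** We turn to 0.2(c). By 2.5(a) and 3.1(a), the defect of $\rho$ equals $\delta(L_0)$, where $p_\rho=(L_i)$. This gives the assertion on Harish-Chandra series.

For $k\in[0,d]$, let $\Omega_k$ be the monomial lattice of degree $0$ and height $k$. It is generated over $\mathbf C[[t]]$ by $u^{-k}$ and $u^{k+1}$. Put
$$X^k=\{(L_i)\in X;\ L_0=\Omega_k\}.$$
This is the variety of complete $t$-stable flags in $\Omega_k/u^N\Omega_k$. On this space $t$ has Jordan blocks of sizes $d+1+k$ and $d-k$. So $X^k$ is a Springer fibre as asserted.

(a) *Suppose that $h_0(B)=k$. Then $X_B\cap X^k$ is an iterated $\mathbf P^1$-bundle of dimension $|B|-k$, in which $X_B^\circ\cap X^k$ is dense.*

In 2.4 take for $f$ the largest free integer $\le0$. Let $i_1<\dots<i_k$ be the left ends of the arcs $(i,j)$ with $i\le0<j$. If $k=0$, then $L_0=\Lambda_0$ on all of $X_B$ and there is nothing more to prove.

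Let $k>0$. On $X_B$ we have $L_{i_1-1}=\Lambda_{i_1-1}$. Up to powers of $t$ we also have $L_{i_s}=L_{i_{s+1}-1}$ for $s<k$, and $L_{i_k}=L_0$. Hence $h(L_0)=k$ exactly when the height rises at each $i_s$. In that case $tL_{i_s-1}=L_{i_s}^-$, so all the $L_{i_s}$ are monomial if $L_0$ is.

Therefore $L_0=\Omega_k$ exactly when we choose the monomial sublattice of height $s$ at each $i_s$. The choices at the other $|B|-k$ left ends are unrestricted. Now (a) follows as in 2.4.

(b) *The irreducible components of $X^k$ are the $X_B\cap X^k$ with $h_0(B)=k$ and $|B|=d$.*

The varieties in (a) cover $X^k$ and are distinct. If $|B|<d$, there are at least three free integers in $[1,N]$. Join two consecutive ones by an arc, and add its translates. We get a pattern $\tilde B$ with $h_0(\tilde B)=k$ and $X_B\subset X_{\tilde B}$. So the varieties with $|B|=d$ already cover $X^k$. They all have dimension $d-k$, and (b) follows.

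By [L21, 0.6], the element of the third basis attached to $\rho_{\epsilon(B)}$ is the part of $g_B$ in the Harish-Chandra series of $\rho_{\epsilon(B)}$. This is the sum over the fixed points of $X_B\cap X^k$, where $k=h_0(B)$. By [L21, 7.3, 7.5], the left cell representations ($k=0$) and the higher left cell representations are those of these elements for which $\dim E_B=d$. In view of (b), the proof of 0.2(c) is complete.

## 4. The maps $R_\lambda$

**4.1.** Let $\lambda$ be a partition of $r\le n$. Let $\chi_\lambda$ be the corresponding unipotent representation of $GL_r(F_q)$, with $\chi_{(r)}$ trivial. Define
$$R_\lambda:\mathbf Z[\mathcal U(G_{n-r})]\to\mathbf Z[\mathcal U(G_n)]$$
by sending $\rho$ to the Harish-Chandra induction of $\chi_\lambda\boxtimes\rho$.

Let $s_\lambda$ be the Schur function, with $s_{(j)}=0$ for $j<0$, and let $(\ ,\ )$ be the usual scalar product on symmetric functions. For finite $S,S'\subset\mathbf N$, both listed increasingly, put
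$$s_{S'/S}=\det\big(s_{(b-a)}\big)_{a\in S,\ b\in S'}$$
if $|S|=|S'|$, and $s_{S'/S}=0$ otherwise. This is a skew Schur function or zero.

The Howlett–Lehrer comparison theorem, together with the induction rule for Weyl groups of type $B$, gives the following (see [GM, Ch. 3 and 4]).

(a) *The multiplicity of $(S',T')$ in $R_\lambda(S,T)$ is $(s_\lambda,\ s_{S'/S}\,s_{T'/T})$.*

**4.2.** Mark $M$ points on the left side of a rectangle and $M$ points on the right side, numbering both from the top. A *diagram* $\tau$ is a matching of these $2M$ points by noncrossing strands inside the rectangle.

For $\xi,\xi'\in\mathbf F^M$, label the left points by $\xi$ and the right points by $\xi'$. Put $\tau(\xi',\xi)=1$ if the two ends of every strand have equal labels, and $\tau(\xi',\xi)=0$ otherwise. Let
$$I(\xi)=\{i\in[1,M];\ \xi_i+i\text{ is odd}\}.$$

Let $y_1\le\dots\le y_M$ and $y'_1\le\dots\le y'_M$ be in $\mathbf N$, and consider the generalized Jacobi–Trudi matrix $J=(s_{(y'_j-y_i)})_{i,j\in[1,M]}$. Let $\Delta(\xi',\xi)$ be the product of the minor of $J$ with rows $I(\xi)$ and columns $I(\xi')$ by the complementary minor. If $|I(\xi)|\ne|I(\xi')|$, put $\Delta(\xi',\xi)=0$.

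We use the following theorem of Rhoades and Skandera ([RS1], [RS2]; both parts are also stated in [LPP]).

(a) *There are symmetric functions $P_\tau$, the Temperley–Lieb immanants of $J$, which are nonnegative combinations of Schur functions and satisfy*
$$\Delta(\xi',\xi)=\sum_\tau\tau(\xi',\xi)\,P_\tau\qquad\text{for all }\xi,\xi'\in\mathbf F^M.$$

In the references the condition on $\tau$ is phrased in terms of $I(\xi)\sqcup I(\xi')$. A strand with both ends on one side must have exactly one end in this set. A strand joining the two sides must have both ends or neither in it. This is equivalent to $\tau(\xi',\xi)=1$, because the numbers of the two ends have opposite parities in the first case and equal parities in the second. The condition forces $|I(\xi)|=|I(\xi')|$.

**4.3.** If $\tau(\xi',\xi)=1$, then $\sum_i\xi_i=\sum_i\xi'_i$. So the matrix $\tau(\xi',\xi)$ defines an endomorphism $\hat\tau$ of $\mathbf Z[V(M)]$.

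(a) *$\hat\tau$ is a positive multiple of a (possibly empty) product of maps $C_iC_i^*$.*

Consider the elementary diagram which joins $i$ to $i+1$ on each side and has all other strands horizontal. Its matrix is $C_iC_i^*$. Concatenation of diagrams corresponds to multiplication of matrices, each closed loop contributing a factor $2$. Every diagram is a concatenation of elementary ones. Hence (a).

**4.4.** Let $\mathcal U_c$ be a family of $G_{n-r}$, with entries $y_1\le\dots\le y_M$. Suppose that $N$ values occur once and $b$ values occur twice.

A *lift* of $x\in V(N)$ is a vector $\xi\in V(M)$ which agrees with $x$ on the positions of the single values, and has equal coordinates in the two positions of each repeated value. There are $2^b$ lifts. The map
$$C:\mathbf Z[V(N)]\to\mathbf Z[V(M)],\qquad\langle x\rangle\mapsto\sum_{\xi\text{ a lift of }x}\langle\xi\rangle,$$
is a composite of $b$ maps of the form $C_i$.

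(a) *If $\xi$ is a lift of $x$, the symbol of $\rho_x$ has rows $S=\{y_i;\ i\in I(\xi)\}$ and $T=\{y_i;\ i\notin I(\xi)\}$.*

Indeed, a repeated value occupies two consecutive positions, exactly one of which is in $I(\xi)$. The position of the single value $z_i$ has the same parity as $i$. So (a) follows from 3.1(a).

**4.5.** Let $\mathcal U_{c'}$ be a family of $G_n$, with corresponding data $y'_j,N',b',C'$. Let $R_\lambda^{c',c}$ be the block of $R_\lambda$ from $\mathbf Z[\mathcal U_c]$ to $\mathbf Z[\mathcal U_{c'}]$. We claim:

(a) $\displaystyle R_\lambda^{c',c}=2^{-b-b'}\sum_\tau(s_\lambda,P_\tau)\ (C')^*\,\hat\tau\,C.$

By 4.1(a) and 4.4(a), the multiplicity of $\rho_{x'}$ in $R_\lambda(\rho_x)$ equals $(s_\lambda,\Delta(\xi',\xi))$ for any lifts $\xi,\xi'$ of $x,x'$. Average over the $2^{b+b'}$ pairs of lifts and apply 4.2(a). The result is (a).

The coefficients $(s_\lambda,P_\tau)$ are nonnegative. By 4.3(a) and 4.4, each $(C')^*\hat\tau C$ is a positive multiple of a composite of maps $C_i$ and $C_i^*$, and so is its transpose. By 1.5(a), such a composite takes each $g_B$ to a positive multiple of some $g_{B'}$.

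Hence $R_\lambda$ and its transpose have nonnegative matrices with respect to $\beta(G_{n-r})$ and $\beta(G_n)$. The entries of these matrices are integers, since these are $\mathbf Z$-bases by 2.7(a).

**4.6.** Let $H$ be as in 0.3. By transitivity, the Harish-Chandra induction of $\chi_{\lambda_1}\boxtimes\dots\boxtimes\chi_{\lambda_l}\boxtimes g$ is $R_{\lambda_1}\cdots R_{\lambda_l}(g)$. By adjunction, the Harish-Chandra restriction of $g'\in\mathbf Z[\mathcal U(G_n)]$ is
$$\sum_{\lambda_1,\dots,\lambda_l}\chi_{\lambda_1}\boxtimes\dots\boxtimes\chi_{\lambda_l}\boxtimes R_{\lambda_l}^*\cdots R_{\lambda_1}^*(g').$$
Both assertions of 0.3(a) now follow from 4.5.

## 5. Even orthogonal groups

**5.1.** The irreducible unipotent representations of $O^+_{2n}(F_q)$ and $O^-_{2n}(F_q)$, taken together, are indexed by the ordered pairs $(S,T)$ with $|S|+|T|=2m$ whose entries have sum $n+m(m-1)$. The defect is congruent modulo $4$ to $0$ for $O^+_{2n}$ and to $2$ for $O^-_{2n}$. The relative Weyl groups are of type $B$, and 4.1(a) remains valid (see [AMR]).

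Fix a multiset of entries. The number of single values is now even; call it $N-1$. The rule 3.1(a) indexes the corresponding representations by $\mathbf F^{N-1}$. We identify $\mathbf F^{N-1}$ with $V(N)$ by appending the sum of the coordinates. The representations then correspond to the fixed points of $X$, and the $X_B$ define a unitriangular basis $\{g_B\}$. A basis element may have constituents for both groups.

(a) *With these bases, 0.3(a) holds for the pairs of groups $O^+_{2n},O^-_{2n}$.*

The theorem 4.2(a) is valid for matrices of any size, and we apply it with size $2m$. A diagram preserves the sum of the labels, and so does the passage to a lift. So the appended coordinate is carried along unchanged. This amounts to adding one horizontal strand at the bottom of each diagram. With this change, 4.3–4.6 apply as they stand.

**5.2.** We finish by showing that 0.3(a) fails for the split groups $SO_{2n}$ with the basis of [L21].

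Consider the family of $SO_{30}$ with entries $1,2,3,4,5,6$. It is identified in [L21] with
$$V'_5=V_5/\mathbf F(e_1+e_3+e_5),$$
where each $e_i$ exchanges the rows of two consecutive entries. The special symbols
$$(\{1,3,5\},\{1,4,6\}),\qquad(\{1,3,5\},\{2,4,5\})$$
give elements of the second basis of $SO_{28}$.

Induction from $GL_1\times SO_{28}$ increases one entry by $1$ in all possible ways. So the components of the two induced representations in our family are $\langle0\rangle+\langle e_1\rangle$ and $\langle0\rangle+\langle e_5\rangle$, in an order which depends on the direction in which the entries are numbered.

Every element of the second basis contains $\langle0\rangle$ exactly once. Hence $\langle0\rangle+\langle e_5\rangle$ could be a sum of basis elements only by being one of them. By [L21, 4.11], the basis elements with two terms are the $\langle0\rangle+\langle x\rangle$ with
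$$x\in\{e_1,\ e_2,\ e_3,\ e_4,\ e_1+e_2+e_3+e_4\}.$$
The vector $e_5=e_1+e_3$ is not in this list.

## References

[AMR] A.-M. Aubert, J. Michel and R. Rouquier, *Correspondance de Howe pour les groupes réductifs sur les corps finis*, Duke Math. J. 83 (1996).

[BV] D. Barbasch and D. Vogan, *Primitive ideals and orbital integrals in complex exceptional groups*, J. Algebra 80 (1983).

[F] F. Fung, *On the topology of components of some Springer fibers and their relation to Kazhdan–Lusztig theory*, Adv. Math. 178 (2003).

[GM] M. Geck and G. Malle, *The character theory of finite groups of Lie type*, Cambridge Univ. Press, 2020.

[GMV] E. Gorsky, M. Mazin and M. Vazirani, *Affine permutations and rational slope parking functions*, Trans. Amer. Math. Soc. 368 (2016).

[H] M. Haiman, *Hecke algebra characters and immanant conjectures*, J. Amer. Math. Soc. 6 (1993).

[LPP] T. Lam, A. Postnikov and P. Pylyavskyy, *Schur positivity and Schur log-concavity*, Amer. J. Math. 129 (2007).

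[LM] B. Leclerc and H. Miyachi, *Constructible characters and canonical bases*, J. Algebra 277 (2004).

[L84] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, Princeton Univ. Press, 1984.

[L19] G. Lusztig, *A new basis for the representation ring of a Weyl group*, Represent. Theory 23 (2019).

[L20] G. Lusztig, *The Grothendieck group of unipotent representations: a new basis*, Represent. Theory 24 (2020).

[L20a] G. Lusztig, *Fourier transform as a triangular matrix*, Represent. Theory 24 (2020).

[L21] G. Lusztig, *A parametrization of unipotent representations*, arXiv:2111.08586.

[L24] G. Lusztig, *On the new bases attached to families of Weyl groups*, arXiv:2403.17746.

[L25] G. Lusztig, *Positivity for certain Weyl group representations*, arXiv:2510.21499.

[L26] G. Lusztig, *On the new bases attached to Weyl groups of exceptional type*, arXiv:2609.04089.

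[LS] G. Lusztig and J. M. Smelt, *Fixed point varieties on the space of lattices*, Bull. London Math. Soc. 23 (1991).

[RS1] B. Rhoades and M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005).

[RS2] B. Rhoades and M. Skandera, *Kazhdan–Lusztig immanants and products of matrix minors*, J. Algebra 304 (2006).

[SW] C. Stroppel and B. Webster, *2-block Springer fibers: convolution algebras and coherent sheaves*, Comment. Math. Helv. 87 (2012).

[TX] Y. Tian and L. Xiao, *Tate cycles on some quaternionic Shimura varieties mod $p$*, Duke Math. J. 168 (2019).
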